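# From trees to tripods by doubling: a short proof of the Hoda–Huang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoda and Huang proved that a regular simplicial complex modeled on a tree Coxeter diagram is contractible, and retracts onto an injective or CAT(0) subcomplex, provided certain short cycles can be filled. We give a short proof of their Main Theorem and remove its nondegeneracy hypothesis. The central step is a Helly property for convex subsets of a poset, which we obtain by doubling the poset and applying Mayer–Vietoris. The proof of contractibility uses only textbook results.

## 1. Introduction

### 1.1 The theorem

Let $\Lambda$ be a finite tree with node set $S$. Each edge is *plain* or *marked*, and some marked edges are *heavy*. For a Coxeter diagram these words mean label $3$, $\ge4$ and $\ge6$. We write $[s,t]$ for the path from $s$ to $t$, and use round brackets to omit endpoints.

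- A tree is **elementary** if it is a tripod with plain edges, or a path with at most one marked edge and no heavy edge. It is a **heavy path** if it is a path with exactly one marked edge, and that edge is heavy. All other trees are **large**.
- An **end** at a node $a$ is a set $E$ consisting either of one neighbour joined to $a$ by a marked edge, or of any two neighbours (a *fork*). The pair $(s,E)$ is an **arm** if $[s,a]$ misses $E$. We allow $s=a$. Arms are the $B_n$-like and $D_n$-like subdiagrams with base $s$ of [HH].
- A path is **bare** if its edges are plain and its interior nodes have valence two. A path $[s,t]$ with $s\ne t$ is **clean** if $(s,t)$ is empty or bare. An arm $(s,E)$ is clean if $[s,e]$ is clean for $e\in E$.

Let $X$ be a flag simplicial complex whose vertices have *types* in $S$, such that each maximal simplex has exactly one vertex of each type. The type of a simplex is the set of types of its vertices. Two simplices are *incident*, written $\alpha\sim\beta$, if their union is a simplex. Incident simplices of the same type are therefore equal.

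A *residue* of type $T\subset S$ is the link of a simplex of type $S\setminus T$. The residue of type $S$ is $X$. For $K\subset S$, let $X_K$ be the full subcomplex on the vertices with types in $K$. We make four assumptions.

**(A1)** In a residue of type $T$, vertices whose types lie in different components of $T$ are adjacent. A residue whose type is a heavy edge has girth at least $12$.

**(A2)** (Regularity.) Residues of type $T$ are connected if $|T|\ge2$, and simply connected if $|T|\ge3$.

**(A3)** (Condition $\mathrm C_5$.) If $\alpha\sim\beta_0\sim\beta_1\sim\beta_2\sim\beta_3\sim\alpha$, then there are simplices $\beta_1',\beta_2'$, incident to $\alpha$ and of the same types as $\beta_1,\beta_2$, with $\beta_0\sim\beta_1'\sim\beta_2'\sim\beta_3$.

**(A4)** In each residue whose type $T$ is an elementary tree:

- Every embedded 4-cycle with types $s,t,s,t$, where $[s,t]$ is clean in $T$, has a *centre*: a vertex adjacent to all four.
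- Every embedded 6-cycle with types $s,e_1,s,e_2,s,e_3$, where $(s,E)$ is an arm of $T$ and $e_i\in E$, has a *quasi-centre*: a vertex adjacent to the three vertices of type $s$. If $E$ is a fork, we require this only when both its edges are plain.

> **Theorem.** Suppose that $\Lambda$ is not elementary, $|S|\ge3$, and $X$ satisfies (A1)–(A4). Then $X$ is contractible and deformation retracts onto a subcomplex $X_K$ of the following kind.
>
> 1. If $\Lambda$ is large, then $K$ is a $\widetilde B$-, $\widetilde C$- or $\widetilde D$-like subdiagram, and a subdivision of $X_K$ is an injective $\ell^\infty$ orthoscheme complex.
> 2. If $\Lambda$ is a heavy path, then $K$ is a path with three nodes, and $X_K$ is a piecewise Euclidean CAT(0) complex.

Any *core* $K$, as defined in §4, will do. The subcomplex and its metric are invariant under all type-preserving automorphisms of $X$.

### 1.2 Previous work and what is new

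This is the Main Theorem of Hoda and Huang, in the precise form given in [HH, §5.4]. Their hypotheses imply ours, because a clean path in an elementary tree is plain or $B_n$-like. They also assume that $X$ is nondegenerate, which we do not need.

As far as we know, theirs is the only previous proof. It uses directed geodesics in bi-Helly graphs (Hoda–Munro, in preparation), normal forms, a Bestvina-type inequality, an analysis of minimal triangles, and nineteen configurations of subdiagrams. It also relies on Haettel's link condition [Ha1, Ha2] and on results from [Hu1, Hu2, Hu3]. As reported in [HH], the preprint [OAI] announces the $K(\pi,1)$ conjecture for all Artin groups. That statement covers neither general complexes $X$ nor the metric conclusion.

We keep the inductive plan of [HH]. Conditions on short cycles in links make a subcomplex $X_K$ nonpositively curved, and this is used to prove the same conditions in $X$. Our clean paths are a variant of their atomic subdiagrams. The rest is replaced by two devices.

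- **Doubling** gives the intersection properties of convex sets directly from contractibility (Proposition 2).
- **A small enlargement of the poset of $X_K$** makes the sets we need convex in the simplest sense: upward closed and closed under meets (§4).

The same argument treats large trees and heavy paths. No result of [HH] or [Hu1, Hu2, Hu3] is assumed. Two published theorems of Haettel, also used in [HH], enter only in §6, to identify the metric as injective.

Several ideas have earlier sources. Leary used doubling to prove that locally convex subcomplexes of CAT(0) cube complexes are convex [Le, Theorem B.9]. Building a universal cover in layers is a method of [JŚ, CCHO]. The subdivisions of $X_K$ come from [Ha1, Hu2]. Lemma 6 uses a standard lattice induction, as in [BEZ], and Lemma 7 is a variant of the 5-cycle lemma in [HH, §5.2].

The tree-to-tripod reductions for Artin and Shephard groups follow from the Theorem as in [HH, §5.5]. We do not revisit the additional arguments of [HH, §6], which serve to treat diagrams with cycles.

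## 2. Convex subsets of posets

All posets have chains of bounded length. Topological terms refer to the order complex $|P|$. Recall that an order-preserving retraction $\rho$ with $\rho(p)\le p$ for all $p$ is a deformation retraction.

A poset has **flag joins** if any two or three elements that pairwise have upper bounds have a join. **Flag meets** are defined dually. We consider two classes of posets.

- $P$ has **type C** if every $P_{\ge p}$ has flag joins and every $P_{\le p}$ has flag meets.
- $P$ has **type G** if it is graded with ranks $1,2,3$, the graph $|P_{>p}|$ has girth at least $12$ for each $p$ of rank $1$, and in every $P_{\le q}$ any two elements with a lower bound have a meet.

**Proposition 1.** *A simply connected poset of type C or G is contractible.*

For type C this is essentially Haettel's criterion. We include a direct proof.

*Proof.* In type G, make each triangle Euclidean, with angles $\pi/6,\pi/2,\pi/3$ at ranks $1,2,3$. The corresponding links have girth at least $12,4,6$. So $|P|$ is CAT(0) by [BH, II.5.4 and II.5.6].

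Let $P$ have type C. Call an order-preserving map $f:D\to P$ a *lower chart* if, for each $d\in D$,

- $f$ maps $D_{\le d}$ isomorphically onto $P_{\le f(d)}$, and
- $f$ maps $D_{\ge d}$ isomorphically onto a subposet of $P_{\ge f(d)}$ closed under the joins that exist.

Define *upper charts* dually. We extend any lower chart to an upper chart. Give the product order to
$$U=\{(d,p)\in D\times P:\ d\text{ is maximal in }f^{-1}(P_{\le p})\}.$$
We claim that the projection $U\to P$ is an upper chart.

If $f(d)\le q$, the set $\{e\ge d: f(e)\le q\}$ is closed under joins, so it has a greatest element $d^q$. For $(d,p)\in U$, the map $q\mapsto(d^q,q)$ is therefore an isomorphism $P_{\ge p}\to U_{\ge(d,p)}$.

Now let $q\le p$. An element $(e,q)\le(d,p)$ can exist only if $q$ and $f(d)$ have a lower bound. In that case, let $d_q\le d$ be the lift of $q\wedge f(d)$. If $e\ge d_q$ and $f(e)\le q$, then $e\le(d_q)^p=d$, and hence $e=d_q$. Thus $(d_q,q)\in U$, and it is the only element over $q$ below $(d,p)$. So $U_{\le(d,p)}$ maps isomorphically onto
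$$\{q\le p:\ q\text{ and }f(d)\text{ have a lower bound}\}.$$
This set is closed under meets, because $P_{\le p}$ has flag meets. The claim follows.

The map $d\mapsto(d,f(d))$ embeds $D$ in $U$, and $(d,p)\mapsto(d,f(d))$ is a deformation retraction onto its image.

Start with the lower chart $D_0=P_{\le p_0}$ for some $p_0$, and apply this construction and its dual alternately. We obtain contractible posets $D_0\subset D_1\subset\cdots$, whose union $\widetilde P$ is contractible. The map $\widetilde P\to P$ restricts to isomorphisms on all principal up-sets and down-sets, hence on all vertex stars. It is therefore a covering, and so an isomorphism. ∎

Call $C\subset P$ **convex** if it is a nonempty connected up-set, and whenever two elements of $C$ have both an upper bound and a meet, that meet lies in $C$. Every $P_{\ge p}$ is convex.

**Proposition 2.** *Let $P$ be simply connected, of type C or G.*

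*(a) A nonempty intersection of two convex sets is connected.*

*(b) Three pairwise intersecting convex sets have a common element.*

*Proof.* For a convex set $C$, let $P^*$ consist of two copies of $P$ glued along $C$, and let $\pi:P^*\to P$ be the folding map. Since $C$ is an up-set, $P^*$ is a poset, every chain lies in one copy, and $P^*_{\ge p}\cong P_{\ge\pi(p)}$.

Let $F\subset P^*_{\le q}$ consist of at most three elements (two in type G) that pairwise have lower bounds. Elements outside $C$ in different copies have no lower bound, so $F$ lies in one copy. It has a meet $m$ in that copy. If $F\subset C$, then $m\in C$ by convexity. Otherwise every lower bound of $F$ lies in that copy. In both cases $m$ is the meet of $F$ in $P^*$.

Thus $P^*$ has the same type as $P$, and $\pi$ preserves these meets. By van Kampen's theorem, $P^*$ is simply connected. Moreover, if $A$ is convex and intersects $C$, then $A^*=\pi^{-1}(A)$ is convex in $P^*$. We use this construction three times.

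First, $P$ and $P^*$ are contractible, so Mayer–Vietoris gives $H_1(C)=0$. This holds for every convex set in every poset under consideration.

Second, if $A$ is convex and intersects $C$, then $H_1(A^*)=0$ by the first step. Since $A^*$ is two copies of $A$ glued along $A\cap C$, Mayer–Vietoris shows that $A\cap C$ is connected. This is (a).

Third, let $A,B,C$ be convex and pairwise intersecting. By (a) in $P^*$, the set $A^*\cap B^*$ is connected. It is two copies of $A\cap B$ glued along $A\cap B\cap C$, so the latter is nonempty. ∎

## 3. Setting up the induction

Residues inherit (A1)–(A4). For (A3) in $\operatorname{lk}\sigma$, replace $\alpha$ by $\alpha\cup\sigma$. If $R$ is a residue and $T$ is a component of its type, then $R_T$ is again a residue, by (A1). We use two further consequences constantly.

**(T)** If $x\sim y\sim z$ are vertices, and the type of $y$ lies on the path between the types of $x$ and $z$, then $x\sim z$.

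**(C4)** If $\alpha\sim\beta_0\sim\beta_1\sim\beta_2\sim\alpha$, then some simplex of the same type as $\beta_1$ is incident to $\alpha$, $\beta_0$ and $\beta_2$.

The first follows from (A1). The second is (A3) with $\beta_3=\beta_2$.

**Lemma 3.** *(a) $X_K$ is connected if $|K|\ge2$, and simply connected if $|K|\ge3$.*

*(b) If $R_K$ is contractible for every residue $R$ whose type contains $K$, then $X$ is contractible and deformation retracts onto $X_K$.*

*Proof.* For $t\notin J$, the complex $X_{J\cup\{t\}}$ is obtained from $X_J$ by coning off the subcomplexes $(\operatorname{lk}z)_J$, for $z$ of type $t$.

For (a), induct on $|S|$. When $J\supset K$, these subcomplexes are connected, respectively simply connected. So passing from $X_K$ to $X$ does not change $\pi_0$, respectively $\pi_1$, and (A2) applies.

For (b), induction on $|J|$ shows that $R_J$ is contractible for every $J\supset K$ and every residue $R$ whose type contains $J$. A contractible complex deformation retracts onto any contractible subcomplex. ∎

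Consider the following properties.

- $Q(s,t)$: every embedded 4-cycle with types $s,t,s,t$ has a centre with type in $(s,t)$.
- $H(s,E)$: if three vertices of type $s$ pairwise have common neighbours with types in $E$, then all three have a common neighbour with type in $E$.

Call $X$ **good** if $Q$ holds for all clean paths, $H$ holds for all clean arms, and, when $\Lambda$ is a heavy path with heavy edge $ab$, the graph $X_{\{a,b\}}$ has girth at least $12$.

**Proposition 4.** *For every tree $\Lambda$, a complex satisfying (A1)–(A4) is good.*

We prove this by induction on $|S|$. **Until the end of §5, assume that all proper residues of connected type are good.** The link of a vertex of type $r$ then satisfies $Q$ and $H$ for all paths and arms that are clean in $\Lambda\setminus r$. These include all that are clean in $\Lambda$ and avoid $r$.

For distinct vertices $x,x'$ of type $s$, let $N(x,x')$ be the full subcomplex on their common neighbours. Suppose it has a vertex of type $t$, and let $r$ be the first node of $(s,t]$ that occurs as a type in it. If $Q(s,r)$ holds, its vertex of type $r$ is unique. We call this vertex the **first common neighbour** along $[s,t]$. By (C4), *it is incident to every simplex of $N(x,x')$.*

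**Lemma 5.** *(a) Let $[s,t]$ be clean, and let $xyx'y'$ be an embedded 4-cycle with types $s,t,s,t$. If $y$ and $y'$ lie in the same component of $N(x,x')$, then the cycle has a centre with type in $(s,t)$.*

*(b) A clean arm satisfies $H(s,E)$ if every embedded 6-cycle $x_1y_1x_2y_2x_3y_3$, with the $x_i$ of type $s$ and the $y_i$ of types in $E$, has a quasi-centre.*

*Proof.* (a) Define $r$ as above, and put $N=N(x,x')$. By (C4), every simplex of $N$ is incident to a vertex of $N$ of type $r$. For a vertex $z\in N$, this vertex $j(z)$ is unique. That is clear if $z$ has type $r$. Otherwise the type of $z$ is outside $[s,r]$, and it follows from $Q(s,r)$ in $\operatorname{lk}z$. So $j$ takes the same value at the two ends of each edge of $N$. Hence $j(y)=j(y')$, and this is the required centre. Note that $r\ne t$, since $y\ne y'$.

(b) If the $x_i$ or the $y_i$ are not distinct, the conclusion of $H$ is trivial. Otherwise, let $z$ be a quasi-centre. If its type lies in $(s,e]$ for some $e\in E$, then any vertex of type $e$ incident to $z$ works, by (T). If not, use (C4) to move the $y_i$ into $\operatorname{lk}z$, and apply $H(s,E)$ there. ∎

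Given a partially ordered family of types, order the simplices of those types by declaring $p\le q$ when $p\sim q$ and $\operatorname{type}p\le\operatorname{type}q$. We call the result a *typed poset*. In all our examples transitivity follows from (T): if $p\le q\le q'$, then $p\subset q$, or $q'\subset q$, or the type of some vertex of $q$ lies between the types of $p\setminus q$ and those of $q'$.

For an arm $(s,E)$ with $[s,a]=s_1\cdots s_k$, let $\Pi(s,E)$ be the typed poset given by
$$\{s_1\}<\dots<\{s_k\}<E,\qquad\text{and also}\quad E<\{e\},\{e'\}\quad\text{if }E=\{e,e'\}.$$

**Lemma 6.** *In the link of a vertex of type $r$, the poset $\Pi=\Pi(s,E)$ has flag joins for every arm that is clean in $\Lambda\setminus r$.*

*Proof.* First consider elements of the same rank. Above rank $k$, upper bounds are common faces. The assertion then holds because pairwise intersecting edges of a bipartite graph share a vertex.

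Let $x\ne x'$ have type $s_i$ and an upper bound. If they have a common neighbour with type in $(s_i,a]$, their first common neighbour is their join. Otherwise, every common neighbour with type in $E$ is a first common neighbour. These neighbours then span a simplex, which is the join. Three pairwise bounded vertices of type $s_i$ have an upper bound by $H(s_i,E)$.

For the general case, adjoin a least element. We show that $\Pi_{\ge p}$ has flag joins by downward induction on the rank of $p$. For $x>p$, choose $x_0$ with $p<x_0\le x$ whose rank is one more than that of $p$.

If $x,y>p$ have an upper bound and $x_0\vee y$ exists, then $x\vee y=x\vee(x_0\vee y)$ exists in $\Pi_{\ge x_0}$. Starting from $x_0\vee y_0$ and applying this twice gives $x\vee y$.

If $x,y,z>p$ are pairwise bounded and $x_0,y,z$ have an upper bound, then $x$, $x_0\vee y$, $x_0\vee z$ are pairwise bounded in $\Pi_{\ge x_0}$. So $x,y,z$ have an upper bound, and hence a join. Start from $x_0,y_0,z_0$ and apply this three times. ∎

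The next lemma is our only use of (A3) beyond (C4).

**Lemma 7.** *Let $v$ be a vertex, and let $L$ consist of all elements of a typed poset that are incident to $v$. Suppose that $L$ has flag meets. Let $y,g\in L$ be incident to a simplex $\alpha\sim v$, with $y$ minimal and $y\not\le g$. If $h\ge y$ and $g$ have a lower bound in $L$, then some $f\in L$ with $y<f\le h$ is incident to $\alpha$.*

*Proof.* Choose $f$ minimal such that $y\le f\le h$ and $f,g$ have a lower bound $d$. Then $f\ne y$, since $y$ is minimal and $y\not\le g$. Apply (A3) to $\alpha\cup v,y,f,d,g$. This gives $f',d'\in L$, incident to $\alpha$, with $y\le f'\ge d'\le g$.

The elements $f,f',g$ pairwise have lower bounds, so $f\wedge f'$ and $g$ have a lower bound. Minimality gives $f\le f'$. Their types agree, so $f=f'$. ∎

## 4. Cores

In this section $\Lambda$ is not elementary and $|S|\ge3$.

If $\Lambda$ is large, a **core** $K$ is a disjoint union of a bare path $a_1\cdots a_k$ (the *spine*, with $k\ge1$), an end $E^-$ at $a_1$, and an end $E^+$ at $a_k$. It is $\widetilde C$-, $\widetilde B$- or $\widetilde D$-like according as it has zero, one or two forks.

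If $\Lambda$ is a heavy path, a **core** is a path $r,a,b$ with $ab$ heavy. Its spine is $a$, and we put $E^-=\{r\}$ and $E^+=\{b\}$.

A core is **adapted** to a node $s$ if one of the following holds.

- The node $s$ is on the spine.
- The node $c$ of $K$ nearest to $s$ lies in $E^-$, and if $E^-=\{c,w\}$ is a fork, then the arm $(s,E^+)$ is clean in $\Lambda\setminus w$.

```
s = c_0 — … — c_m = c                     e
                     \                   /
                      a_1 — … — … — a_k
                     /                   \
                    w                     e'
```

A node is **above** $s$ if it lies in $(s,e]$ for some $e\in E^+$. Every core is adapted to the nodes of $E^-$. A core adapted to $s$ is adapted to every node of $[s,a_k]$.

**Lemma 8.** *(a) Let $(s,E)$ be a clean arm, with $E$ an end at $a\ne s$. There is a core adapted to $s$ for which one of the following holds.*

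- *(Straight case.) Every node of $E$ is above $s$.*
- *(Twisted case.) The node $a=a_1$ has exactly three neighbours $c,w,u$, the path $[s,a]$ is bare and contains $c$, and $E^-=\{c,w\}$.*

*(b) The endpoints of any clean path can be named $s,t$ so that, for some core adapted to $s$, either $t$ is above $s$, or $s$ is off the spine and $t=w$.*

*Proof.* (a) Let $c$ be the neighbour of $a$ towards $s$. In a heavy path, $E=\{b\}$ with $ab$ heavy, and we take the core $c,a,b$. So let $\Lambda$ be large.

Call a branch of $\Lambda$ at a node a *leg* if it is a path with plain edges. In any other branch, walk away from the node until you reach a new node of valence at least three, or the next edge is marked. This gives a bare path followed by an end.

If the branch at $a$ through $c$ is not a leg, this walk gives a spine and an end $E^-$. Put $E^+=E$. Since the arm is clean, either $s$ is on the spine or we can choose $E^-$ to contain $s$. This is the straight case.

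If that branch is a leg, consider the valence of $a$.

- *At least four.* Take spine $a$ and disjoint forks $E^+\supset E$ and $E^-\ni c$. This is the straight case.
- *Three.* Since $\Lambda$ is not a plain tripod, the branch through some neighbour $u$ is not a leg. Walk into it to get the spine and $E^+$. Let $E^-$ consist of the other two neighbours. This is the twisted case.
- *Two.* Then $E=\{b\}$ with $ab$ marked. Take $a_1=b$ and $E^-=\{a\}$. If $b$ has valence at least three, let $E^+$ be a fork at $b$ avoiding $a$. Otherwise, since $\Lambda$ is large, $b$ has a second branch that is not a leg, and we walk into it. This is the straight case.

(b) Extend the path to a maximal clean path $r_0\cdots r_n$, so that $n\ge2$. If this were bare, maximality would make both its endpoints leaves, and $\Lambda$ would be elementary. So, up to reversal, $r_{n-1}r_n$ is marked or $r_{n-1}$ has valence at least three. Thus $r_n\in E$ for a clean arm $(r_0,E)$, and we take the core given by (a).

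Name the original endpoints so that $s$ comes before $t$. The conclusion holds unless $s=a_1$ and $t=w$. In that case exchange the names, since $a_1$ is above $w$. ∎

Fix a core adapted to $s$. Let $P_0$ be the typed poset whose types are, in increasing order:

1. the nonempty subsets of $E^-$, ordered by inclusion;
2. $\{a_1\}<\dots<\{a_k\}$;
3. the nonempty subsets of $E^+$, ordered by reverse inclusion.

Then $|P_0|$ is the subdivision of $X_K$ obtained by bisecting the edges of types $E^\pm$. Its maximal elements are the vertices with types in $E^+$, which we call **top vertices**.

If $s\notin K$ and $E^-=\{c,w\}$, write $[s,c]=c_0\cdots c_m$. Enlarge $P_0$ to a typed poset $P$ by inserting new types between $\{w\}$ and $\{w,c\}$:
$$\{w\}<\{w,c_0\}<\dots<\{w,c_{m-1}\}<\{w,c\}.$$
In all other cases put $P=P_0$.

**Lemma 9.** *The poset $P$ is simply connected. It has type C if $\Lambda$ is large, and type G if $\Lambda$ is a heavy path.*

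*Proof.* Sending each new element to its vertex of type $w$ defines an order-preserving retraction $\rho:P\to P_0$ with $\rho(p)\le p$. So $P$ is simply connected by Lemma 3(a).

For a heavy path, type G follows from the girth condition in links of vertices of type $r$, and from $Q(r,a)$ in links of vertices of type $b$.

Let $\Lambda$ be large, and let $p$ be minimal in $P$. The map $q\mapsto q\setminus p$ identifies $P_{>p}$ with the poset of a clean arm in $\operatorname{lk}p$. This arm ends in $E^+$. It starts at $a_1$ if $|E^-|=1$, at $s$ if $P\ne P_0$ and $p$ has type $w$, and at the other node of $E^-$ otherwise. By Lemma 6, every principal up-set of $P$ has flag joins. In particular, intervals of $P$ are lattices. Symmetrically, every principal down-set of $P_0$ has flag meets.

Now let $F\subset P_{\le q}$ consist of at most three elements that pairwise have lower bounds. The set $\rho(F)$ has a meet $z$ in $P_0$. Let $z'$ be the meet of $F$ in the lattice $[z,q]$. If $d$ is any lower bound of $F$, then $\rho(d)\le z$. So $d\vee z$ exists and is a lower bound of $F$ in $[z,q]$, which gives $d\le z'$. Thus $z'$ is the meet of $F$. ∎

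For a vertex $x$ with type in $K$, put $U_x=P_{\ge x}$. If $s$ is off the spine and $x$ has type $s$, put
$$U_x=\{p\in P:\ p\sim x\text{ and }p\text{ is not a vertex of type }w\}.$$
The last condition is void if $|E^-|=1$. The two definitions agree when $s=c$. In every case the elements of $U_x$ are incident to $x$. If $x$ is not itself a top vertex, $U_x$ contains every top vertex adjacent to $x$.

**Lemma 10.** *(a) Each $U_x$ is convex.*

*(b) Suppose $s$ is off the spine and $E^-=\{c,w\}$. If $x\sim y$ have types $s,w$, then $U_x\cap U_y\ne\emptyset$ and $U_x\cup U_y$ is convex.*

*Proof.* (a) We may assume that $x$ has type $s\notin K$. By (T), $U_x$ is an up-set. Each of its elements lies below a top vertex adjacent to $x$. Since the graphs $(\operatorname{lk}x)_{\{a_k,e\}}$ are connected for $e\in E^+$, by Lemma 3(a), $U_x$ is connected.

Let $g,h\in U_x$ have meet $z$. By (C4), they have a lower bound of the same type as $z$ that is incident to $x$. This lower bound must be $z$, so $z\sim x$. Finally, $z$ is not a vertex of type $w$, because $\{z,x\}$ would then be a larger lower bound. So $z\in U_x$.

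(b) Both sets contain $\{x,y\}$, so their union is a connected up-set. Suppose $g\in U_x\setminus U_y$ and $h\in U_y$ have an upper bound and a lower bound. Choose a top vertex $v\ge g,h$. Lemma 7, with $L=P_{\le v}$ and $\alpha=x$, gives $f\sim x$ with $y<f\le h$. Then $f\in U_x$, and so $h\in U_x$. Thus any pair that we must test lies in $U_x$ or in $U_y$, and (a) applies. ∎

## 5. Proof of Proposition 4

If $\Lambda$ is a single heavy edge, then $X$ is good by (A1). Otherwise, either $\Lambda$ is elementary or §4 applies. In the second case, Lemma 9 lets us use Proposition 2 in $P$.

### Step 1: 4-cycles

Let $xyx'y'$ be an embedded cycle with types $s,t,s,t$, where $[s,t]$ is clean. If $\Lambda$ is elementary, a centre joins $y$ to $y'$ in $N(x,x')$, and Lemma 5(a) applies. Otherwise choose a core by Lemma 8(b).

We claim that if $U_x\cap U_{x'}\neq\emptyset$, then $N(x,x')$ is connected. Indeed, the intersection contains a top vertex. By (C4), every vertex of $N(x,x')$ is then incident to a top vertex in the intersection. The intersection consists of simplices of $N(x,x')$, and it is connected by Proposition 2(a). This proves the claim. The same argument applies to $y,y'$ when $t=w$.

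If $t$ is above $s$, then a top vertex incident to $y$, taken to be $y$ itself if $t\in E^+$, lies in $U_x\cap U_{x'}$ by (T).

If $t=w$, the convex sets $U_x\cup U_y$, $U_{x'}$ and $U_{y'}$ pairwise intersect. By Proposition 2(b), either $U_x\cap U_{x'}$ or $U_y\cap U_{y'}$ is nonempty.

In each case, the claim and Lemma 5(a) give $Q(s,t)$.

### Step 2: 6-cycles with $s\ne a$

Let $(s,E)$ be a clean arm, with $E$ an end at $a$. Let $x_1y_1x_2y_2x_3y_3$ be a cycle as in Lemma 5(b), with indices modulo $3$. We must find a quasi-centre. In this step $s\ne a$. If $\Lambda$ is elementary, use (A4). Otherwise choose a core by Lemma 8(a).

In the straight case, $y_i$ is incident to a top vertex in $U_{x_i}\cap U_{x_{i+1}}$, as in Step 1. By Proposition 2(b), the three sets $U_{x_i}$ share a top vertex, and this is a quasi-centre.

Now consider the twisted case, where each $y_i$ has type $w$ or $u$. For consecutive vertices $x,y$ of the cycle, $U_x$ and $U_y$ intersect and have convex union. For type $w$ this is Lemma 10(b), and for type $u$ we have $U_y\subset U_x$. We also have:

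$$\text{a top vertex incident to }y_{i-1}\text{ and }y_i\text{ is incident to }x_i.\tag{$*$}$$

If one of $y_{i-1},y_i$ has type $u$, this is (T). Otherwise their first common neighbour along $[w,s]$, which exists by Step 1, is incident both to $x_i$ and to the top vertex, and (T) applies again.

The three convex sets $U_{x_i}\cup U_{y_i}$ pairwise intersect, so they share a top vertex $v$. If $v$ is a quasi-centre we are done, so suppose that $v\not\sim x_2$. Then $v\sim y_2$, and (T) shows that $y_2$ has type $w$. By $(*)$ we have $v\not\sim y_1$, and hence $v\sim x_1$. We show that $y_2$ is a quasi-centre. Suppose instead that $x_1\not\sim y_2$.

The set $W=U_{x_1}\cap U_{y_2}$ contains $v$, so it is connected and is not contained in $U_{x_2}$. It does intersect $U_{x_2}$. Indeed, the convex sets $U_{x_1}$, $U_{y_2}$ and $U_{x_2}\cup U_{y_1}$ pairwise intersect, and a common top vertex lies in $U_{x_2}$ by $(*)$. Since $U_{x_2}$ is an up-set, there are $p<q$ in $W$ with
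$$p\notin U_{x_2},\qquad q\in U_{x_2}.$$
We may take $q$ to be a top vertex.

Now $p\ge y_2$, $p\sim x_1$ and $x_1\not\sim y_2$. So $p$ contains neither $y_2$ nor a vertex of type $a$. The types of $p$ therefore lie in the component of $\Lambda\setminus a$ containing $u$. Since $q>p$, the type of $q$ lies in that component and is not $u$.

By Lemma 6, the poset $\Pi(s,\{w,u\})$ in $\operatorname{lk}q$ has flag joins. By (C4), $x_1$ and $x_2$ have an upper bound in it, of the same type as $y_1$. Apply Lemma 7 to the opposite poset, with $\alpha=p$, $y=y_2$, $g=x_1$ and $h=x_2$. We obtain $f\sim p$ with $x_2\le f<y_2$. The simplex $f$ contains a vertex with type in $[s,u]$, so (T) gives $x_2\sim p$. This contradicts $p\notin U_{x_2}$.

### Step 3: 6-cycles with $s=a$

If $y_{i-1}$ and $y_i$ have the same type, then $x_i$ is their first common neighbour, by Step 1. It is therefore incident to all their common neighbours.

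Suppose that $y_3,y_1$ have one type and $y_2$ has another. By (T), $y_2$ is adjacent to $y_3$ and $y_1$, and hence to $x_1$. So $y_2$ is a quasi-centre.

Suppose that all the $y_i$ have the same type $b$. By the first remark, it suffices to find a common neighbour either of the three $x_i$ or of the three $y_i$.

If $\Lambda$ is not elementary, apply Lemma 8(b) to the edge $ab$. Its second alternative cannot occur for an edge. So one of $a,b$ is above the other, and the argument for the straight case of Step 2 gives such a neighbour.

If $\Lambda$ is elementary, (A4) applies unless $E=\{b,b'\}$ with $ab'$ marked. In that case the $y_i$ pairwise have common neighbours of type $b'$, by (T), and we use $H(b,\{b'\})$ from Step 2.

### Step 4: girth

Let $\Lambda$ be a heavy path with core $K=\{r,a,b\}$. Give $X_K$ the CAT(0) metric from Proposition 1. Consider an embedded cycle of length $2n$ in $X_{\{a,b\}}$. Links are bipartite, so the cycle has angle $\pi$ at each vertex of type $a$, and angle at least $2\pi/3$ at each vertex of type $b$. It is thus a geodesic $n$-gon, and $n\ge3$ because geodesics are unique.

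Cutting along the diagonals from one corner shows that its angles sum to at most $(n-2)\pi$. Hence $2n/3\le n-2$, and so $2n\ge12$. This completes the induction. ∎

## 6. Proof of the Theorem

A core exists by Lemma 8. Fix any core $K$, and take $s$ on its spine, so that $|P|=|P_0|$ is a subdivision of $X_K$. By Proposition 4, all residues of connected type are good. So Lemma 9 and Proposition 1 show that $X_K$ is contractible.

The set $K$ is also a core of every subtree containing it. The same argument therefore shows that $R_K$ is contractible for every residue $R$ whose type contains $K$. By Lemma 3(b), $X$ is contractible and deformation retracts onto $X_K$.

If $\Lambda$ is a heavy path, the CAT(0) metric was constructed in Proposition 1.

If $\Lambda$ is large, then $P$ is simply connected and of type C. In the language of [HH], the core $K$ is robust. Identify each maximal simplex $p_0<\dots<p_n$ of $|P|$ with the orthoscheme
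$$\{1\ge t_1\ge\dots\ge t_n\ge0\}\subset(\mathbb R^n,\ell^\infty),$$
so that $p_j$ has barycentric coordinate $t_j-t_{j+1}$, where $t_0=1$ and $t_{n+1}=0$. Give $|P|$ the resulting length metric. Its injectivity is Haettel's link condition. Since $P$ need not be locally finite, we recall how this follows from two results of [Ha1].

1. [Ha1, Theorem 6.3] The $\ell^\infty$ orthoscheme complex of a graded poset of finite rank is injective if the poset has a least element and is bowtie free and flag. The last two conditions hold when it has flag joins.
2. [Ha1, §1, Cartan–Hadamard theorem] A complete, simply connected length space is injective if all its closed balls of some fixed positive radius are injective.

The space $|P|$ is complete, being bi-Lipschitz to a Euclidean complex with finitely many shapes [BH, I.7.13]. Let $p$ have rank $j$. Splitting the coordinates after the $j$-th identifies the open star of $p$, preserving lengths, with the subset $\{t_j>t_{j+1}\}$ of the $\ell^\infty$ product $|P_{\le p}|\times|P_{\ge p}|$. By (1) and its dual, this product is injective, and hence so are its closed balls.

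The function $t_j-t_{j+1}$ is 2-Lipschitz on both spaces, and every point of $|P|$ has a barycentric coordinate at least $1/(n+1)$. So each closed ball of radius $1/(10(n+1))$ in $|P|$ is isometric to a ball in one of these products. By (2), $|P|$ is injective. ∎

## References

[BEZ] A. Björner, P. Edelman and G. Ziegler, *Hyperplane arrangements with a lattice of regions*, Discrete Comput. Geom. 5 (1990), 263–288.

[BH] M. Bridson and A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[CCHO] J. Chalopin, V. Chepoi, H. Hirai and D. Osajda, *Weakly modular graphs and nonpositive curvature*, Mem. Amer. Math. Soc. 268 (2020).

[Ha1] T. Haettel, *Lattices, injective metrics and the $K(\pi,1)$ conjecture*, Algebr. Geom. Topol. 24 (2024), 4007–4060.

[Ha2] T. Haettel, *A link condition for simplicial complexes, and CUB spaces*, Math. Ann. 393 (2025), 1939–1987.

[HH] N. Hoda and J. Huang, *From trees to tripods: proof of $K(\pi,1)$ for Artin groups with $ABI$-type spherical parabolics*, arXiv:2602.17983.

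[Hu1] J. Huang, *Labeled four cycles and the $K(\pi,1)$-conjecture for Artin groups*, Invent. Math. 238 (2024), 905–994.

[Hu2] J. Huang, *Cycles in spherical Deligne complexes and application to $K(\pi,1)$-conjecture for Artin groups*, arXiv:2405.12068.

[Hu3] J. Huang, *Bestvina metric and tree reduction for $K(\pi,1)$-conjecture*, arXiv:2602.17982.

[JŚ] T. Januszkiewicz and J. Świątkowski, *Simplicial nonpositive curvature*, Publ. Math. Inst. Hautes Études Sci. 104 (2006), 1–85.

[Le] I. Leary, *A metric Kan–Thurston theorem*, J. Topol. 6 (2013), 251–284.

[OAI] OpenAI, *Harmonic heights and the Artin $K(\pi,1)$ conjecture*, preprint, October 2026 (as cited in [HH]).
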